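\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\sel}{sel}
\DeclareMathOperator{\dec}{dec}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\{0,1\}}
\newcommand{\MA}{\mathcal{MA}}
\newcommand{\AM}{\mathcal{AM}}
\newcommand{\Ot}{\tilde O}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Merlin-Arthur Streaming Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gur and Raz gave a canonical $\AM$ streaming algorithm, which relies on
randomness shared by the prover and the verifier. We give an $\MA$
algorithm for the same class of problems, with no shared randomness and
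with perfect completeness. In particular, for a stream of length $m$ over
an alphabet of size $n$, \emph{Distinct Elements} can be verified with
space $\Ot(s)$ and a proof of length $\Ot(w)$ whenever $sw\ge\min(m,n)$.
This matches their lower bound up to polylogarithmic factors.

We then treat every \emph{frequency-based function} $\sum_j\varphi(f_j)$,
in streams with insertions and deletions, and obtain the same bounds
whenever $sw\ge\min(m,\sqrt{mn})$. For $m=O(n)$ this lowers the best known
cost from $\Ot(n^{2/3})$ to the optimal $\Ot(\sqrt n)$.

In these algorithms the prover sends a short seed before the stream. If he
must remain silent until the stream ends, we obtain cost $\Ot(\sqrt m)$ for
insertion-only \emph{Distinct Elements} and $\Ot(m^{3/5})$ for every
frequency-based function.
\end{abstract}

\section{Introduction}
A streaming algorithm reads a sequence of $m$ elements of $[n]$ once, and
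has too little memory to remember it. Few statistics can be computed
exactly in this way. The standard example is \emph{Distinct Elements}, the
number $F_0$ of different elements in the stream, which requires
$\Omega(\min(m,n))$ bits of space \cite{AMS99}.

An untrusted prover can help. Chakrabarti, Cormode, McGregor and Thaler
\cite{CCMT14} showed that for each fixed integer $p\ge2$, the $p$'th
frequency moment can be verified with space $\Ot(s)$ and a proof of length
$\Ot(w)$ whenever $sw\ge n$. Their method needs a polynomial of low degree
in the frequencies, and $F_0$ is not one. For $F_0$ on streams of length
$O(n)$ they obtained space and proof length $\Ot(n^{2/3})$.

Gur and Raz \cite{GR15} reached the tradeoff $sw=n$ for $F_0$, and for a
whole class of problems around it, by giving the two parties a common
random string. They also proved that $sw=\Omega(n)$ is necessary
\emph{without} such a string. The cost of the problem in the latter model
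was thus left between $n^{1/2}$ and $n^{2/3}$. In this work we show that
the lower bound is the truth, and that for streams of linear length it is
the truth for every sum of a function of the frequencies.

\subsection{Merlin-Arthur Probabilistic Proof Systems}
In an $\MA$ streaming algorithm, the verifier (Arthur) makes one pass over
the input and one pass over a proof written by Merlin. Arthur's coins are
hidden from Merlin. An $\AM$ algorithm also has a random string that both
parties see and neither controls. The \emph{cost} of an algorithm is the
larger of its space and its proof length.

It matters when Merlin speaks. In the $\MA$ model of \cite{GR15}, any part
of the proof may depend on the whole input. Our algorithms need much less.
In a \emph{seeded} algorithm, Merlin sends polylogarithmically many bits
before the stream and everything else after it, and almost every seed
works. An honest Merlin can therefore pick the seed at random without
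seeing the future, which makes the algorithm an online scheme in the sense
of \cite{CCGT14}. Soundness holds for every seed, including one chosen with
knowledge of the input. In a \emph{seedless} algorithm, the entire proof
follows the stream. This is the model of \cite{Gho20}.

\subsection{Frequency-Based Functions}
Let $f_j$ be the number of insertions of $j$ minus the number of its
deletions. A \emph{frequency-based function} has the form
$\sum_j\varphi(f_j)$, for an arbitrary integer function $\varphi$ of
polynomial magnitude. Examples are $F_0$, the number of elements of any
given frequency, and the number of elements above a threshold. The last of
these also gives the maximum frequency $F_\infty$.

\subsection{Our Results}
We prove the following.
\begin{enumerate}
\item \emph{A canonical $\MA$ streaming algorithm}
  (Theorem~\ref{thm:main}). The main theorem of \cite{GR15} holds with
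  $\MA$ in place of $\AM$, with perfect completeness, and with the
  condition $sw\ge n$ relaxed to $sw\ge\min(m,n)$. This determines the
  $\MA$ tradeoff for \emph{Distinct Elements}, up to polylogarithmic
  factors, for all $m$ and $n$ (Section~\ref{sec:de}).
\item \emph{A seeded algorithm for every frequency-based function}
  (Theorem~\ref{thm:freq}). It uses space $\Ot(s)$ and a proof of length
  $\Ot(w)$ whenever $sw\ge\min(m,\sqrt{mn})$, and also whenever
  $sw\ge n+\|f\|_1$. This is optimal for $m\le n\polylog n$.
\item \emph{Seedless algorithms} (Theorem~\ref{thm:seedless}), of cost
  $\Ot(\sqrt m)$ for \emph{Distinct Elements} without deletions and
  $\Ot(m^{3/5})$ for every frequency-based function.
\end{enumerate}
The table compares costs with the best earlier $\MA$ bounds that we know,
omitting polylogarithmic factors. Every entry with exponent $1/2$ is
optimal.
\begin{center}\small
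\begin{tabular}{llcc}
\toprule
Problem & Earlier & Seeded & Seedless\\
\midrule
$F_0$, insertions, $m=O(n)$ & $n^{2/3}$ \cite{CCMT14,Gho20}
  & $n^{1/2}$ & $n^{1/2}$\\
$F_0$, insertions, any $m\ge n$ & $n^{1/2}$ in $\AM$ only \cite{GR15}
  & $n^{1/2}$ & --\\
Frequency-based, $m=O(n)$ & $n^{2/3}$ \cite{CCMT14,Gho20}
  & $n^{1/2}$ & $n^{3/5}$\\
Disjointness of sets of size $m\ll n$ & $m^{2/3}$ \cite{CCGT14}
  & $m^{1/2}$ & $m^{1/2}$\\
\bottomrule
\end{tabular}
\end{center}

Two gaps remain. For general frequency-based functions with $m$ much larger
than $n$, we do not know whether $sw=\Ot(n)$ can be achieved. For seedless
algorithms, we do not know whether the exponent $3/5$ can be lowered to
$1/2$. We bound only space and proof length, and do not optimize time.

\subsection{Techniques}
We start from the protocol of Aaronson and Wigderson \cite{AW09}. The data
is arranged in $w$ rows and each column is extended to a polynomial. Merlin
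sends one polynomial that sums the contributions of the rows, and Arthur
checks it at a secret point.

Following \cite{Raz87,Smo87}, Gur and Raz replace a disjunction by the
disjunction of a few random parities. We let Merlin choose the parities and
make him prove that they are correct. Their error is one-sided. If $b$ is
the approximate disjunction and $v$ is the number of true inputs, then
$(1-b)v\ge0$, with equality exactly when $b$ is right. So it suffices to
check that one sum of such terms vanishes. This sum mixes arithmetic modulo
$2$ with arithmetic over $\Z$. We evaluate it in an extension of
$\Z/2^\kappa\Z$, where the modulus-amplifying polynomials of
\cite{Tod91,BT94} turn a parity into an actual $0$ or $1$.

Frequency-based functions require reading counters, and the binary digits
of a counter modulo $Q$ have degree about $Q$. Our second observation is
that this degree can be paid for in space instead of proof length. We split
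the rows into $Q$ blocks and extend each block separately, with degree
$w/Q$. Witt vectors then give the digits with total degree $O(w)$.

We are left with a sketching problem in which a counter modulo $Q$ costs
$Q$, and each frequency must be determined by polylogarithmically many
counters. Consider a row of total mass $\mu$. Hashing it into about $2^e$
buckets estimates a frequency to within $\mu/2^e$. Given the previous,
coarser estimate, this estimate is needed only modulo $O(\mu/2^e)$. Every
scale therefore costs $\Ot(\mu)$, and the last scale is exact.

\subsection{Related Work}
The $n^{2/3}$ bound of \cite{CCMT14} was simplified, and improved by a
factor of $\log^{1/3}n$, by Ghosh \cite{Gho20}, who also treats streams
with $\|f\|_1=O(n)$. Both works list the heavy elements and interpolate
$\varphi$ on the others. Chakrabarti, Cormode, Goyal and Thaler
\cite{CCGT14} studied sparse streams. From them we take the idea that
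Merlin chooses a hash function whose quality is then verified.
Polylogarithmic cost for $F_0$ is possible with many rounds of interaction
\cite{KP14}. Ghosh and Shah \cite{GS24} prove lower bounds for
exponentially large frequencies, a range that we do not address.

Several of our other ingredients have precedents. Checking claimed
frequencies by a sum of squares appears in \cite{Gho20}, and sum-check over
Galois rings in \cite{CCKP19}. Each scale of our sketch is a Count-Median
sketch \cite{CM05}. The passage between scales is the familiar device of
phase unwrapping, and layers of short counters appear in \cite{LMPDK08}.
Lemma~\ref{lem:signs} is a form of the recursive sampling of Alman and
Williams \cite{AW15}. Outside streaming, Williams and Xi \cite{WX26}
recently used dispersers and vanishing sums of nonnegative integers to
build short $\MA$ proofs for space-bounded computation.

\section{Preliminaries}
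\subsection{Streams}
A \emph{stream} $\sigma$ is a sequence of \emph{tokens} $(a_i,\Delta_i)\in
[n]\times\{-1,1\}$, $i\in[m]$. It is \emph{insertion-only} if every
$\Delta_i$ is $1$. Arthur knows $m,n\ge2$. We write
\[
 f_j=\sum_{i:a_i=j}\Delta_i,\qquad m_j=|\{i:a_i=j\}|,\qquad
 J=\{j:m_j>0\}.
\]
For $Y\subseteq[n]$ let $\chi(Y)=(\one[a_i\in Y])_{i\in[m]}$, and let
$\chi(j)=\chi(\{j\})$. A \emph{clause} is a disjunction of variables,
negated variables and constants.

Fix an error parameter $0<\delta\le1/2$. The notation $\Ot$ hides a factor
of $\polylog(m,n,1/\delta)$. Let $\Lambda=\Theta(\log(mn/\delta))$ be even.
An event holds \emph{with high probability} if it fails with probability at
most $\poly(m,n,\Lambda)2^{-\Omega(\Lambda)}$. We take the constant in
$\Lambda$ so large that the failure probabilities in each algorithm sum to
at most $\delta$. Our conditions on $sw$ never require more than $2m$, so
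we assume that $s,w\le4m$ and that $w$ is a power of two.

\subsection{Limited Independence}
We use the standard $\Lambda$-wise independent hash functions, whose ranges
have size a power of two. They take $\Ot(1)$ bits to describe and $\Ot(1)$
space to evaluate. Different functions are always chosen independently.

\begin{lemma}\label{lem:load}
Let $c_1,\dots,c_n\in[0,s]$ have sum at most $sw$, and let $\rho:[n]\to[w]$
be $\Lambda$-wise independent. With high probability,
$\sum_{j:\rho(j)=x}c_j\le2\Lambda s$ for every $x\in[w]$.
\end{lemma}
\begin{proof}
The variables $Y_j=\one[\rho(j)=x]c_j/s$ lie in $[0,1]$, and their means
sum to at most $1$. Expand $(\sum_jY_j)^\Lambda$ and group the terms by
their pattern of equal indices. There are at most $\Lambda^\Lambda$
patterns, and each contributes at most $1$ to the expectation. By Markov's
inequality, $\Pr[\sum_jY_j>2\Lambda]\le2^{-\Lambda}$.
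\end{proof}

\begin{lemma}[\cite{NN93}]\label{lem:bias}
There is a distribution on $\epsilon\in\B^M$, sampled with $O(\log M)$ bits
and with each coordinate computable in time $\polylog M$, such that for
every nonzero $y\in\B^M$ the sum $\sum_i\epsilon_iy_i$ is odd with
probability at least $1/3$.
\end{lemma}

\begin{lemma}\label{lem:signs}
Let $M\le\poly(m,n)$. From $\Ot(1)$ random bits one can compute, in space
$\Ot(1)$, numbers $\gamma_{l,i}\in\{-1,0,1\}$ for $0\le l<\Lambda$ and
$i\in[M]$, such that:
\begin{enumerate}
\item With high probability, $\sum_l2^l\gamma_{l,i}=1$ for every $i$.
\item For every fixed $I\subseteq[M]$ and fixed signs $\Delta_i$, with high
  probability $|\sum_{i\in I}\gamma_{l,i}\Delta_i|\le2\sqrt{\Lambda|I|}$
  for every $l$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $l$ choose $\Lambda$-wise independent signs $(\tau_{l,i})_i$. Set
$\gamma_{l,i}=\tau_{l,i}$ if $\tau_{l',i}=-1$ for all $l'<l$, and
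$\gamma_{l,i}=0$ otherwise. Except with probability $2^{-\Lambda}$, there
is a first $t$ with $\tau_{t,i}=1$, and then
$\sum_l2^l\gamma_{l,i}=2^t-(2^t-1)=1$. For the second part, fix the levels
below $l$. The sum then consists of at most $|I|$ signs that are
$\Lambda$-wise independent. Its $\Lambda$'th moment is at most
$(\Lambda|I|)^{\Lambda/2}$, and Markov's inequality applies.
\end{proof}

\subsection{Arithmetic Modulo Powers of Two}
For $\lambda$ of the form $2\cdot3^c$, the polynomial
$\theta^\lambda+\theta^{\lambda/2}+1$ is irreducible modulo $2$. Let $\cO$
be the ring obtained by adjoining a root $\theta$ to the $2$-adic integers.
Multiplication by $2$ is injective in $\cO$, and every element outside
$2\cO$ is invertible. An element modulo $2^\kappa$ takes $\lambda\kappa$
bits to store.

Let $E\subset\cO$ consist of the $2^\lambda$ combinations of
$1,\theta,\dots,\theta^{\lambda-1}$ with coefficients in $\B$. Differences
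of distinct elements of $E$ are invertible. Hence Lagrange interpolation on
subsets of $E$ works over $\cO$. Also, a nonzero polynomial of degree $d$
over $\cO/2^\kappa\cO$ has at most $d$ roots in $E$, since $d+1$ roots
would make it a multiple of a monic polynomial of degree $d+1$.

We use the modulus-amplifying polynomial
\[
 A(z)=\sum_{t=\kappa}^{2\kappa-1}\binom{2\kappa-1}{t}z^t(1-z)^{2\kappa-1-t}.
\]
Since $z^\kappa$ divides $A(z)$ and $(1-z)^\kappa$ divides $1-A(z)$, every
integer $z$ satisfies
\begin{equation}\label{eq:amp}
 A(z)\equiv(z\bmod2)\pmod{2^\kappa}.
\end{equation}
We fix $\kappa=O(\Lambda)$ so that $2^\kappa$ is more than twice the
absolute value of every integer that Arthur will need to recover.

\section{Streaming Algorithms with Probabilistic Proof Systems}
\begin{definition}
An \emph{$\MA$ streaming algorithm} for a function $\mathcal P$ is a
private-coin algorithm with one-pass access to a stream $\sigma$ and to a
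proof. A proof is \emph{valid} for $\sigma$ if it makes the algorithm
output $\mathcal P(\sigma)$ with probability $1$. We require:
\begin{enumerate}
\item \textbf{Completeness}: every $\sigma$ has a valid proof.
\item \textbf{Soundness}: on any proof that is not valid for $\sigma$, the
  algorithm outputs $\bot$ with probability at least $1-\delta$.
\end{enumerate}
The algorithm is \emph{seeded} if it reads $\Ot(1)$ bits of the proof (the
\emph{seed}) before $\sigma$ and the rest after $\sigma$, and if for every
$\sigma$ at least a $1-\delta$ fraction of the seeds extend to valid
proofs. It is \emph{seedless} if, in addition, the seed is empty.
\end{definition}
This is the $\MA$ model of \cite{GR15}, with perfect completeness. A seeded
algorithm is also an $\AM$ algorithm, since the seed can be taken from the
common random string. As in \cite{GR15}, the functions that define a
problem are known to Arthur: he can evaluate them within his space bound.

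\section{The Canonical MA Streaming Algorithm}
\begin{theorem}\label{thm:main}
Let $C_1,\dots,C_k$ be clauses over $m$ variables, and let $\psi:\B^k\to\Z$
satisfy $|\psi|\le\poly(m,n)$. For all $s,w$ with $sw\ge\min(m,n)$ there is
an explicit seeded $\MA$ streaming algorithm for
\[
 \sum_{j=1}^n\psi\big(C_1(\chi(j)),\dots,C_k(\chi(j))\big),
\]
with space $\Ot(sk)$, proof length $\Ot(wk)$, and $O(\Lambda)$ random bits.
\end{theorem}
The sum is computed exactly, so the theorem also covers any problem that it
approximates within a factor of $1\pm\epsilon$, as in \cite{GR15}. We may
assume that $k\le m$, since otherwise Arthur can store the stream. We first
develop the tools, which later sections also use.

\subsection{Registers and Queries}
We describe our algorithms in terms of a table with $w$ rows, which Arthur
does not store. A \emph{register} is a column $v\in\Z^w$ with
$v_x=\sum_{i\in[m]}u_i(x)$, where Arthur can compute the \emph{update}
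$u_i(x)$ when the $i$'th token arrives. There are three kinds.
\begin{itemize}
\item An \emph{integer register} supplies row $x$ with the value $v_x$. Its
  \emph{weight} is $1$.
\item A \emph{modular register}, with modulus $Q=2^e$, supplies row $x$
  with the $e$ binary digits of $v_x\bmod Q$. Its weight is $Q$.
\item An \emph{OR register} has updates in $\B$, and supplies row $x$ with
  the bit $\one[v_x>0]$. Its weight is $1$.
\end{itemize}
After the stream, Merlin may also supply each row with $\Ot(1)$
\emph{advice} bits.

A \emph{query} of degree $D\ge1$ is a sum $\sum_{x\in[w]}G_x$, where $G_x$
is an integer polynomial of total degree at most $D$ in the values supplied
to row $x$. Updates and queries may depend on the seed and on a
deterministic part of Arthur's memory, but not on his coins. A \emph{test}
is a query that Arthur requires to be $0$ modulo $2^\kappa$.

Any integer function of $D$ bits is a multilinear integer polynomial of
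degree at most $D$. Arthur can evaluate this polynomial over
$\cO/2^\kappa\cO$ in space $\Ot(D)$, by summing over the cube.

To handle modular registers we use the classical construction of Witt
components (see \cite[Chapter II]{Ser79}). We include the short proof.

\begin{lemma}\label{lem:witt}
Let $v_1,\dots,v_b\in\Z$ and $g_t=\sum_xv_xz_x^{2^t}\in\Z[z_1,\dots,z_b]$.
There are polynomials $\eta_c\in\Z[z_1,\dots,z_b]$, of degree at most
$2^c$, such that
\begin{equation}\label{eq:witt}
 g_t=\sum_{c=0}^t2^c\eta_c^{2^{t-c}}\qquad\text{for every }t\ge0.
\end{equation}
At the $x$'th unit vector, the parity of $\eta_c$ is the $c$'th binary
digit of $v_x\bmod2^{c+1}$.
\end{lemma}
\begin{proof}
We use the fact that $p\equiv q\pmod2$ implies $p^{2^h}\equiv
q^{2^h}\pmod{2^{h+1}}$. Set $\eta_0=g_0$, and suppose that
$\eta_0,\dots,\eta_{t-1}$ have been constructed. Let $\Phi$ be the ring
endomorphism that squares each variable, so that $\Phi(p)\equiv
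p^2\pmod2$. Then
\[
 g_t=\Phi(g_{t-1})=\sum_{c<t}2^c\Phi(\eta_c)^{2^{t-1-c}}
 \equiv\sum_{c<t}2^c\eta_c^{2^{t-c}}\pmod{2^t}.
\]
So \eqref{eq:witt} defines an integer polynomial $\eta_t$ of degree at most
$2^t$. At the $x$'th unit vector we have $g_t=v_x$, and the same fact turns
\eqref{eq:witt} into
$v_x\equiv\sum_{c\le t}2^c(\eta_c\bmod2)\pmod{2^{t+1}}$.
\end{proof}

\begin{lemma}\label{lem:eval}
Consider integer and modular registers of total weight at most $K$, and
$\Ot(1)$ queries of degree at most $D$, where $K,D\le\poly(m,n,\Lambda)$.
Suppose that the updates, and the polynomials $G_x$ over
$\cO/2^\kappa\cO$, can be evaluated in space $\Ot(K)$. Then there is a
procedure with space $\Ot(K)$, $O(\Lambda)$ random bits, and a proof of
length $\Ot(wD)$ read after the stream, such that for every stream, seed
and advice:
\begin{enumerate}
\item On one \emph{honest} proof, Arthur always obtains the value of every
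  query modulo $2^\kappa$.
\item On any other proof, he outputs $\bot$ with probability at least
  $1-\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\lambda=O(\Lambda)$ with $2^\lambda\ge5\kappa Dw/\delta$. Fix
distinct points $\alpha_1,\dots,\alpha_w\in E$, with Lagrange basis
$L_1,\dots,L_w\in\cO[X]$. Before the stream, Arthur draws $\xi\in E$
uniformly at random.

For each value that the table supplies, we construct an \emph{extension}.
This is a polynomial in $\cO[X]$ of degree at most $4\kappa w$, independent
of $\xi$, that agrees modulo $2^\kappa$ at each $\alpha_x$ with the value
in row $x$. We also show that Arthur can evaluate it at $\xi$ modulo
$2^\kappa$.

For an integer register, the extension is $\sum_xv_xL_x(X)$. Its value at
$\xi$ is linear in $v$, so Arthur maintains it during the stream. He treats
each column of advice bits in the same way as it arrives.

For a modular register with modulus $Q=2^e$, partition $[w]$ into at most
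$Q$ intervals of size at most $\lceil w/Q\rceil$. For an interval $I$, let
$(L^I_x)_{x\in I}$ be the Lagrange basis of the points $(\alpha_x)_{x\in
I}$. These polynomials have degree less than $w/Q$. Apply
Lemma~\ref{lem:witt} to $(v_x)_{x\in I}$ and substitute $z_x=L^I_x(X)$,
obtaining $g^I_t(X)$ and $\eta^I_c(X)$. For $c<e$ define
\[
 H_c(X)=\sum_I\Big(\sum_{x\in I}L_x(X)\Big)\eta^I_c(X).
\]
Since $\deg\eta^I_c\le2^cw/Q\le w$, we have $\deg H_c\le2w$. At
$X=\alpha_x$, only the interval containing $x$ contributes, and its
variables form a unit vector. So $H_c(\alpha_x)$ is an integer whose parity
is the $c$'th digit of $v_x\bmod Q$. By \eqref{eq:amp}, $A(H_c(X))$ is an
extension of this digit.

To evaluate it, Arthur maintains
\[
 g^I_t(\xi)=\sum_{x\in I}v_xL^I_x(\xi)^{2^t}\pmod{2^{\kappa+e}}
\]
for every $I$ and every $t<e$. These quantities are linear in $v$ and take
$\Ot(Q)$ bits in total. After the stream he solves \eqref{eq:witt} for
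$c=0,1,\dots,e-1$ in turn. By induction he obtains $\eta^I_c(\xi)$ modulo
$2^{\kappa+e-c}$: the earlier terms $2^{c'}\eta^I_{c'}(\xi)^{2^{c-c'}}$ are
known modulo $2^{\kappa+e}$, and he divides by $2^c$. This gives
$A(H_c(\xi))$ modulo $2^\kappa$.

Let $V(X)$ be the vector of all extensions. For a query $\sum_xG_x$, the
honest proof lists the coefficients of
\[
 P(X)=\sum_{x\in[w]}L_x(X)\,G_x(V(X))\pmod{2^\kappa}.
\]
Its degree is at most $5\kappa Dw$, and $\sum_xP(\alpha_x)$ is the value of
the query. Arthur reads a polynomial $P'$ with this degree bound,
accumulating $P'(\xi)$ and $\sum_xP'(\alpha_x)$ one coefficient at a time.
He computes $P(\xi)$ from $V(\xi)$ by looping over $x$, and rejects if
$P'(\xi)\ne P(\xi)$. If $P'\ne P$, the two agree at $\xi$ with probability
at most $5\kappa Dw/|E|\le\delta$.
\end{proof}

\subsection{Certified Disjunctions}
\begin{lemma}\label{lem:or}
OR registers can be simulated by integer and modular registers, using
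$\Ot(1)$ more seed bits and one test. Weights and degrees grow by a factor
of $O(\Lambda)$. The test passes with high probability over the seed.
Whenever it passes, all the simulated bits are correct.
\end{lemma}
\begin{proof}
The seed specifies independent samples
$\epsilon_1,\dots,\epsilon_\Lambda\in\B^m$ from Lemma~\ref{lem:bias}.
Replace an OR register $v$ by the integer register $v$, together with
$\Lambda$ registers of modulus $2$ that hold
$p_{l,x}=\sum_i\epsilon_{l,i}u_i(x)\bmod2$. The simulated bit is
\[
 b_{v,x}=1-\prod_{l=1}^\Lambda(1-p_{l,x}).
\]
If $v_x=0$ then $b_{v,x}=0$ for every seed. If $v_x>0$ then $b_{v,x}=1$
except with probability $(2/3)^\Lambda$. The test is
\[
 \sum_v\sum_{x\in[w]}(1-b_{v,x})\,v_x=0,
\]
where $v$ ranges over all the OR registers. The terms are nonnegative and
their sum is less than $2^\kappa$. So the test passes if and only if
$b_{v,x}=1$ whenever $v_x>0$.
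\end{proof}

\subsection{Isolating the Elements}
Let $B$ be the least power of two with $B\ge4\Lambda s$. The seed specifies
a $\Lambda$-wise independent function $\rho:[n]\to[w]$, and pairwise
independent functions $h_1,\dots,h_\Lambda:[n]\to[B]$. Define the
\emph{cells}
\[
 Y(x,l,b)=\{j\in[n]:\rho(j)=x,\ h_l(j)=b\},\qquad
 Y_{j,l}=Y(\rho(j),l,h_l(j)).
\]
The cell $Y_{j,l}$ is \emph{pure for $j$} if it contains no element of
$J\setminus\{j\}$. In that case $\chi(Y_{j,l})=\chi(j)$.

\begin{lemma}\label{lem:iso}
There are OR registers of total weight $\Ot(s)$, a test of degree $\Ot(1)$,
and polynomials $\sel_{j,l}$ of degree $\Ot(1)$ in the values of row
$\rho(j)$, with the following properties.
\begin{enumerate}
\item If the test passes, then for every $j\in[n]$ exactly one $\sel_{j,l}$
  equals $1$, the others equal $0$, and the selected cell $Y_{j,l}$ is pure
  for $j$.
\item If $|J|\le sw$, the test passes with high probability.
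\end{enumerate}
\end{lemma}
\begin{proof}
For every $l$ and $b$, every bit position $c$, and every $\beta\in\B$, keep
an OR register that records in row $x$ whether some $a_i\in Y(x,l,b)$ has
$c$'th bit $\beta$. The cell $Y_{j,l}$ is pure for $j$ if and only if, for
every $c$, it has received no element that differs from $j$ in bit $c$. The
indicator $\pi_{j,l}$ of purity is therefore a product of $O(\log n)$
negated bits of row $\rho(j)$. Set
\[
 \sel_{j,l}=\pi_{j,l}\prod_{l'<l}(1-\pi_{j,l'}).
\]
The test is $\sum_j(1-\sum_l\sel_{j,l})=0$. It is a query, as we may group
its terms by $\rho(j)$. Its value is the number of elements with no pure
cell, which proves the first property.

If $|J|\le sw$, then by Lemma~\ref{lem:load}, with high probability each
row receives at most $2\Lambda s$ elements of $J$. Given this, the $\Lambda$
cells of $j$ are impure independently, each with probability at most
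$2\Lambda s/B\le1/2$. A union bound over $j$ completes the proof.
\end{proof}

\subsection{The Algorithm}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every $t\in[k]$, $l\in[\Lambda]$ and $b\in[B]$, keep an OR register
that supplies row $x$ with the bit $R_{t,l,b}=C_t(\chi(Y(x,l,b)))$. Its
update $u_i(x)$ is $1$ if $C_t$ contains the constant $1$, or contains a
literal on the $i$'th variable that is satisfied by the value
$\one[a_i\in Y(x,l,b)]$. Otherwise the update is $0$. In row $\rho(j)$
define
\[
 c_t(j)=\sum_l\sel_{j,l}\,R_{t,l,h_l(j)}.
\]
Viewing $\psi$ as a multilinear polynomial, the output query is
\begin{equation}\label{eq:out}
 \sum_{j=1}^n\psi(c_1(j),\dots,c_k(j)).
\end{equation}
The algorithm is shown in Figure~\ref{fig:alg}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\textwidth}\small
\textbf{The prover (Merlin):}
\begin{enumerate}
\item Before the stream, send $\rho$, $h_1,\dots,h_\Lambda$ and
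  $\epsilon_1,\dots,\epsilon_\Lambda$.
\item After the stream, send the polynomials of Lemma~\ref{lem:eval} for
  the tests of Lemmas~\ref{lem:or} and~\ref{lem:iso} and for the
  query~\eqref{eq:out}.
\end{enumerate}
\textbf{The verifier (Arthur):}
\begin{enumerate}
\item Store the seed and draw a secret point $\xi\in E$.
\item Read the stream, and evaluate the extensions of all registers at
  $\xi$.
\item Output $\bot$ if some polynomial is wrong at $\xi$ or some test
  fails.
\item Otherwise, output the value of~\eqref{eq:out}.
\end{enumerate}
\end{minipage}}
\caption{The canonical $\MA$ streaming algorithm}\label{fig:alg}
\end{figure}

The total weight is $\Ot(sk)$ and the degrees are $\Ot(k)$. Each query can
be evaluated in space $\Ot(sk)$, one $j$ at a time. So Lemma~\ref{lem:eval}
gives the stated bounds.

\textbf{Soundness.} A dishonest polynomial leads to rejection with
probability at least $1-\delta$. If all the polynomials are honest,
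Arthur's output does not depend on his coins. Either a test fails and he
rejects, or all the OR bits are correct and every $j$ selects a pure cell.
In the latter case $c_t(j)=C_t(\chi(j))$ for all $t$ and $j$, so the proof
is valid.

\textbf{Completeness.} Since $|J|\le\min(m,n)\le sw$, both tests pass for
at least a $1-\delta$ fraction of the seeds.
\end{proof}

\section{The MA Streaming Complexity of Frequency-Based Functions}
We allow the summand to depend on the element as well as on its frequency.

\begin{theorem}\label{thm:freq}
Let $\varphi:[n]\times\{-m,\dots,m\}\to\Z$ satisfy
$|\varphi|\le\poly(m,n)$. For all $s,w$ there is an explicit seeded $\MA$
streaming algorithm for $\sum_j\varphi(j,f_j)$, with space $\Ot(s)$ and
proof length $\Ot(w)$, that is sound on all streams and complete on every
stream that satisfies
\[
 \text{(i)}\quad sw\ge|J|+\|f\|_1\qquad\text{or}\qquad
 \text{(ii)}\quad sw\ge\sum_j\sqrt{m_j}.
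\]
In particular, it is complete on all streams if $sw\ge\min(m,\sqrt{mn})$.
\end{theorem}
The last assertion follows from $\sqrt{m_j}\le m_j$ and the
Cauchy--Schwarz inequality.

\subsection{Decoding from Short Counters}
\begin{lemma}\label{lem:dec}
Let $d_j=\sum_{i:a_i=j}\beta_i$, where Arthur can compute
$\beta_i\in\{-1,0,1\}$ when the $i$'th token arrives, and $d$ is
independent of $\rho$. Using $\Ot(1)$ more seed bits, one can define
modular registers of total weight $\Ot(s)$, and for each $j$ a function
$\dec_j$ of $\Ot(1)$ digits and advice bits of row $\rho(j)$, such that the
following holds. If $\|d\|_1\le sw$, then with high probability there is
advice for which $\dec_j=d_j$ for every $j$.
\end{lemma}
\begin{proof}
Call $j$ \emph{heavy} if $|d_j|>s$, and \emph{light} otherwise. Let
$\mu=2^T$ be the least power of two with $\mu\ge2\Lambda s$. Apply
Lemma~\ref{lem:load} twice, with $c_j=s\cdot\one[j\text{ heavy}]$ and with
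$c_j=|d_j|\cdot\one[j\text{ light}]$. With high probability, every row
contains at most $2\Lambda$ heavy elements, and its light elements have
$\ell_1$ mass at most $\mu$. Fix such a $\rho$. The advice of each row
lists its heavy elements and their values. If $j$ is listed, $\dec_j$
returns the listed value.

We now describe one trial for the other elements. For $e=0,\dots,T$ let
\[
 \zeta_e=\mu/2^e,\qquad Q_e=8\zeta_e,
\]
and let $B_e$ be the least power of two with
$B_e\ge4(T+1)(2^e+2\Lambda)$. The seed specifies a pairwise independent
function $q_e:[n]\to[B_e]$. For each $b\in[B_e]$, keep a register of
modulus $Q_e$ whose entry in row $x$ is the sum of $d_j$ over all $j$ with
$\rho(j)=x$ and $q_e(j)=b$. The total weight is
\[
 \sum_{e=0}^TB_eQ_e=O\big((T+1)(T+\Lambda)\mu\big)=\Ot(s).
\]

Fix a light $j$, and let $N_e$ be the integer entry of its bucket at scale
$e$. A heavy element shares this bucket with probability at most
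$2\Lambda/B_e$. The other light elements in it have expected mass at most
$\mu/B_e$, so their mass reaches $\zeta_e$ with probability at most
$2^e/B_e$. Hence, with probability at least $3/4$,
\begin{equation}\label{eq:noise}
 |N_e-d_j|<\zeta_e\qquad\text{for all }e=0,\dots,T.
\end{equation}
Suppose that \eqref{eq:noise} holds, and set $N_{-1}=0$. Since
$|d_j|\le\mu$, for every $e\ge0$ we have
\[
 |N_e-N_{e-1}|<3\zeta_e<Q_e/2.
\]
Thus $N_e$ is the unique integer in $[N_{e-1}-Q_e/2,\,N_{e-1}+Q_e/2)$ with
the residue that the register supplies. The trial computes $N_0,\dots,N_T$
by this rule and returns $N_T$. As $\zeta_T=1$, this is $d_j$.

We run $\Lambda$ independent trials, and $\dec_j$ returns the most frequent
result. By Hoeffding's inequality and a union bound, with high probability
it is correct for every light $j$. It reads $O(\Lambda^3)$ bits.
\end{proof}

\subsection{The Algorithm}
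\begin{proof}[Proof of Theorem~\ref{thm:freq}]
We give one algorithm for each condition. Arthur can run both, with Merlin
indicating after the stream which one to use.

First we define a candidate $\hat f_j$ for each frequency. Under (i), apply
Lemma~\ref{lem:dec} with $\beta_i=\Delta_i$, and let $\hat f_j=\dec_j$.

Under (ii), the seed also specifies numbers $\gamma_{l,i}$ as in
Lemma~\ref{lem:signs}, with $M=m$. Put
$d^{(l)}_j=\sum_{i:a_i=j}\gamma_{l,i}\Delta_i$. With high probability,
\[
 f=\sum_l2^ld^{(l)}\qquad\text{and}\qquad
 \|d^{(l)}\|_1\le2\sqrt\Lambda\sum_j\sqrt{m_j}\le2\sqrt\Lambda\,sw
 \quad\text{for every }l.
\]
Apply Lemma~\ref{lem:dec} to each $d^{(l)}$, with the same $\rho$ and with
$\lceil2\sqrt\Lambda\,s\rceil$ in place of $s$. Let
$\hat f_j=\sum_l2^l\dec^{(l)}_j$.

In both cases, replace $\hat f_j$ by $0$ if it lies outside $[-m,m]$. Then
$\hat f_j$ and $\varphi(j,\hat f_j)$ are functions of $\Ot(1)$ bits of row
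$\rho(j)$, and so are polynomials of degree $\Ot(1)$.

Next we certify the candidates. Include the registers and tests of
Lemmas~\ref{lem:or} and~\ref{lem:iso}. For every $l$ and $b$, add an
integer register that supplies row $x$ with
$U_{l,b}=\sum_{i:a_i\in Y(x,l,b)}\Delta_i$. In row $\rho(j)$ define
\[
 f^*_j=\sum_l\sel_{j,l}\,U_{l,h_l(j)}.
\]
Arthur also tests that $\sum_j(f^*_j-\hat f_j)^2=0$, and outputs the value
of the query $\sum_j\varphi(j,\hat f_j)$. The total weight is $\Ot(s)$ and
the degrees are $\Ot(1)$, so Lemma~\ref{lem:eval} gives the stated bounds.

\textbf{Soundness.} As before, we may assume that the polynomials are
honest. If the first two tests pass, then $f^*_j=f_j$ for every $j$. The
sum in the third test then lies in $[0,4nm^2]$, so that test passes only if
$\hat f=f$. This holds for every seed and every advice.

\textbf{Completeness.} Both conditions imply $|J|\le sw$. So with high
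probability the first two tests pass, and suitable advice gives
$\hat f=f$.
\end{proof}

Only the output query depends on $\varphi$, so it can be chosen after the
stream. For example, Merlin proves that $\max_j|f_j|=t$ by showing that
$\sum_j\one[|f_j|>t]=0$ and $\sum_j\one[|f_j|=t]>0$. For a fixed integer
$p\ge1$, the query $\sum_j(f^*_j)^p$ gives the $p$'th moment with no
decoding, under the sole condition $sw\ge|J|$.

\section{MA Streaming Algorithms without a Seed}
\begin{theorem}\label{thm:seedless}
There are explicit seedless $\MA$ streaming algorithms for:
\begin{enumerate}
\item $F_0$ on insertion-only streams, with space $\Ot(w+m/w)$ and proof
  length $\Ot(w)$, for every $w\ge1$;
\item $\sum_j\varphi(j,f_j)$ on all streams, for every $\varphi$ as in
  Theorem~\ref{thm:freq}, with space and proof length $\Ot(m^{3/5})$.
\end{enumerate}
\end{theorem}

The idea is to write the tokens themselves into the table, so that all
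random choices can wait until the end. To balance the rows we use the
explicit dispersers of Ta-Shma, Umans and Zuckerman, which have logarithmic
seed length and logarithmic entropy loss. Truncating their output gives the
following form.

\begin{theorem}[\cite{TUZ07}]\label{thm:disp}
For every $n$ and every power of two $w$, there are nonempty sets
$\Gamma(j)\subseteq[w]$, $j\in[n]$, of size at most $r=\polylog n$ and
computable in time $\polylog(n,w)$, such that any $K_0=w\cdot\polylog n$
distinct elements $j$ have $|\bigcup_j\Gamma(j)|>w/2$.
\end{theorem}

\begin{lemma}\label{lem:slots}
Let $\mu=\lceil2rm/w\rceil$. Using $\Ot(w)$ bits of deterministic memory
and integer registers of total weight $\Ot(\mu)$, Arthur can process the
stream so that at its end, for every $j$, he can compute a row $\rho(j)$
and an integer $e_j$ with
\begin{equation}\label{eq:slots}
 f_j=e_j+\sum_{p=1}^\mu(y^+_{j,p}-y^-_{j,p}).
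\end{equation}
Here the $y^\pm_{j,p}$ are polynomials of degree $O(\log n)$ in the values
of row $\rho(j)$. They take values in $\B$, and at most $m_j$ of them are
$1$. On insertion-only streams, $e_j\ge0$ and $y^-_{j,p}=0$.
\end{lemma}
\begin{proof}
Give each row $\mu$ slots. A slot is $O(\log n)$ integer registers, which
are all zero while it is empty and otherwise hold a nonzero binary encoding
of one token. Arthur remembers how many slots of each row are in use, and
the time at which the row became full. He writes the $i$'th token into the
next slot of every row of $\Gamma(a_i)$ that is not full. If all these rows
are full, he instead adds $\Delta_i$ to a tally $e_{a_i}$ kept in memory.
Tallies that were never touched are $0$.

At most $rm/\mu\le w/2$ rows ever become full. By Theorem~\ref{thm:disp},
fewer than $K_0$ elements ever need a tally.

Let $\rho(j)$ be the row of $\Gamma(j)$ that became full last, counting a
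row that never fills as filling at time $\infty$ and breaking ties by
index. Each token of $j$ was either written into row $\rho(j)$ or added to
$e_j$, and never both. Let $y^\pm_{j,p}$ indicate that slot $p$ of this row
holds $(j,\pm1)$. It is a product of $O(\log n)$ bits and negated bits, and
\eqref{eq:slots} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seedless}]
Arthur processes the stream by Lemma~\ref{lem:slots}. He then stores a
short message from Merlin, and runs Lemma~\ref{lem:eval} on queries that
depend on it. In these queries, $f_j$ stands for the polynomial
\eqref{eq:slots}.

\emph{Part 1.} The message specifies
$\epsilon_1,\dots,\epsilon_\Lambda\in\B^\mu$ from Lemma~\ref{lem:bias}. Let
$b_j=1$ if $e_j>0$, and otherwise let
\[
 b_j=1-\prod_{l=1}^\Lambda
 \Big(1-A\Big(\sum_p\epsilon_{l,p}\,y^+_{j,p}\Big)\Big).
\]
By \eqref{eq:amp}, $b_j$ is congruent modulo $2^\kappa$ to a bit, and this
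bit is $0$ whenever $f_j=0$. Arthur tests that $\sum_j(1-b_j)f_j=0$ and
outputs $\sum_jb_j$. As in Lemma~\ref{lem:or}, the test passes exactly when
all the bits equal $\one[f_j>0]$. A random message achieves this with high
probability, so some message does. The degrees are $\Ot(1)$.

\emph{Part 2.} Take $w=\Theta(m^{2/5})$. The message lists the at most
$m/w$ elements with $m_j>w$, together with their frequencies. It also
specifies numbers $\gamma_{l,p}$ as in Lemma~\ref{lem:signs}, with $M=\mu$.
Put
\[
 d_{j,l}=\sum_p\gamma_{l,p}(y^+_{j,p}-y^-_{j,p}).
\]
By that lemma, Merlin can choose $\gamma$ so that every unlisted $j$
satisfies $f_j=e_j+\sum_l2^ld_{j,l}$ and $|d_{j,l}|\le2\sqrt{\Lambda w}$
for all $l$. Let $Q$ be the least power of two above $4\sqrt{\Lambda w}$.
Then each such $d_{j,l}$ is determined by its residue modulo $Q$.

Separating the coefficients $1$ and $-1$ writes $d_{j,l}$ as the difference
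of two sums of bits. If a list of bits has sum $N$, its elementary
symmetric polynomial of degree $2^c$ equals $\binom N{2^c}$. By Lucas'
theorem, the parity of this number is the $c$'th binary digit of $N$.
Composing with $A$, we obtain the digits of both sums modulo $Q$ as
polynomials of degree $\Ot(Q)$, correct modulo $2^\kappa$. The usual
recurrence evaluates them in space $\Ot(Q)$.

For listed $j$, let $\hat f_j$ be the listed value. For other $j$, let it
be $e_j+\sum_l2^l\hat d_{j,l}$, where $\hat d_{j,l}\in[-Q/2,Q/2)$ is the
residue of $d_{j,l}$ given by these digits. Replace $\hat f_j$ by $0$ if it
lies outside $[-m,m]$. Then $\hat f_j$ and $\varphi(j,\hat f_j)$ are
functions of $\Ot(1)$ digits, so they have degree $\Ot(\sqrt w)$. Arthur
tests that $\sum_j(f_j-\hat f_j)^2=0$ and outputs
$\sum_j\varphi(j,\hat f_j)$. For every message, the test passes exactly
when $\hat f=f$, and the message described above achieves this. The space
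is $\Ot(w+m/w)$ and the proof length is $\Ot(w^{3/2}+m/w)$. Both are
$\Ot(m^{3/5})$.
\end{proof}

\section{The MA Streaming Complexity of \emph{Distinct Elements}}
\label{sec:de}
\subsection{Upper Bound}
\begin{theorem}\label{thm:de}
For all $s,w$ with $sw\ge\min(m,n)$, there is an explicit seeded $\MA$
streaming algorithm for $F_0$ on insertion-only streams, with space
$\Ot(s)$ and proof length $\Ot(w)$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:main} with $k=1$, the disjunction of all $m$
variables as the clause, and $\psi(b)=b$.
\end{proof}
Two sets, each streamed without repetitions, are disjoint if and only if
$F_0$ equals the length of the combined stream. So
Theorems~\ref{thm:seedless} and~\ref{thm:de} also give the bounds for
disjointness stated in the introduction.

\subsection{Lower Bound}
The matching bound is due to Gur and Raz. We state it with the parameters
of their hard instances.
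\begin{theorem}[{\cite[Section 6.2]{GR15}}]
Let $\delta<1/4$ be a constant. An $\MA$ streaming algorithm for $F_0$ on
insertion-only streams of length $2t$ over an alphabet of size $2t$, with
space $S$ and proof length $W\ge1$, satisfies $SW=\Omega(t)$.
\end{theorem}
Take $t=\lfloor\min(m,n)/2\rfloor$, and pad the stream to length $m$ by
repeating its last element. This gives $SW=\Omega(\min(m,n))$ for all $m$
and $n$. Theorem~\ref{thm:de} is therefore optimal, up to polylogarithmic
factors, along the whole tradeoff. Since $F_0$ is a frequency-based
function, so is Theorem~\ref{thm:freq} when $m\le n\polylog n$.

\end{document}
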